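\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lt}{\mathcal{L}_{t}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Tfin}{T_{\mathrm{fin}}}
\newcommand{\Th}{\mathrm{Th}}
\title{A transfer of decidability and model completeness\\ between $\F_q((t))$ and the $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
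\begin{document}
\maketitle

\begin{abstract}
We show that the common theory of the finite extensions of $\Q_p$ with residue field $\F_q$ is many-one equivalent to the positive theory of $\F_q[[t]]$. Under (R4), a weak consequence of resolution of singularities, we show that $\F_q((t))$ is model complete and decidable, with a constant for $t$, if and only if these $p$-adic fields are so uniformly, with a constant for a uniformiser. Both sides are compared with the finite rings $\F_q[t]/(t^n)$. Witt vectors recover the $p$-adic rings $\cO/p^m$ from these rings, and Newton's Lemma carries solutions back to the fields.

Among the extensions is an axiomatisation, under (R4) and relative to the finite rings, of the $\forall\exists$-theory of $\F_q((t))$.
\end{abstract}

\section{Introduction}

This paper relates two open problems about local fields. The first, with which Anscombe and Koenigsmann close the introduction of \cite{AK14}, is whether $\F_q((t))$ is decidable and whether it is model complete in a reasonable language. The second is whether the known decidability and model completeness of each $p$-adic field hold uniformly as the ramification grows. For decidability this was asked by Derakhshan and Macintyre \cite{DM19}.

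Let $q$ be a power of the prime $p$, and put $k:=\F_q$, $K:=k((t))$ and $R_n:=k[t]/(t^n)$ for $n\geq1$. Let $\Lt$ be the language of rings with a constant $t$. Let $\cP_q$ be the class of $\Lt$-structures $(L,\pi)$, where $L$ is a finite extension of $\Q_p$ with residue field $k$ and $\pi$ is any uniformiser. We write $\Tmix$ for the common theory of $\cP_q$, and $\Tfin$ for the common theory of the $(R_n,t)$. A formula is \emph{positive} if it is built from equations using $\wedge,\vee,\exists,\forall$.

In Section \ref{sec:main} we prove two theorems. The first is unconditional.

\begin{theorem}\label{thm:A}
The theories $\Tmix$ and $\Tfin$ and the positive $\Lt$-theory of $k[[t]]$ are many-one equivalent, and each is many-one reducible to the theory of the field $K$. Moreover, $\Tmix$ is model complete if and only if $\Tfin$ is.
\end{theorem}

The second concerns the full theory of $K$. It uses the following hypothesis from \cite{ADF23}.
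\begin{quote}
(R4) A large field $F$ is existentially closed in every extension that carries a valuation trivial on $F$ with residue field $F$.
\end{quote}
Local uniformisation implies (R4) \cite[Proposition 2.3]{ADF23}. For perfect $F$ the statement is a theorem of Kuhlmann \cite[Theorem 17]{Ku04}. Every field with a non-trivial henselian valuation is large.

\begin{theorem}\label{thm:B}
Assume \emph{(R4)}. Then $\Th(K,t)$ is model complete if and only if $\Tmix$ is, and in that case the two theories are Turing equivalent. In particular, $\Th(K,t)$ is model complete and decidable if and only if $\Tmix$ is model complete and decidable.
\end{theorem}

The starting point is the isomorphism $\cO_L/p\cong R_e$, for $L\in\cP_q$ of ramification index $e$. It underlies the theory of close local fields of Krasner, Deligne and Kazhdan \cite{De84,Ka86}, and it shows at once that $\Tfin$ reduces to $\Tmix$. Kartas \cite{Kar23} used it to prove that the asymptotic theory of $p$-adic fields with a cross-section is undecidable. The opposite reduction needs more.

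\begin{observation}
The ring $\cO_L/p$ does not determine the theory of $L$.
\end{observation}
\begin{proof}
Let $p$ be odd and let $u\in\Z_p^\times$ be a non-square. The fields $\Q_p(\sqrt{p})$ and $\Q_p(\sqrt{up})$ both give the ring $\F_p[t]/(t^2)$, but $p$ is a square in only one of them.
\end{proof}

We shall see that $R_e$ can nevertheless quantify over all the fields that give rise to it. From the classical theory we need the following.

\begin{fact}[Ax--Kochen--Ershov, see {\cite[\S4.6]{PD11}}]\label{fact:AKE}
Two henselian valued fields of residue characteristic $0$ are elementarily equivalent if their residue fields and their value groups are. One such field is existentially closed in an extension if its residue field and value group are existentially closed in those of the extension.
\end{fact}

For $K$ itself, the published decidability results concern existential sentences. Without $t$, these are decidable by Anscombe and Fehm \cite{AF16}. With $t$, they are decidable under resolution of singularities by Denef and Schoutens \cite{DS03}, under (R4) by Anscombe, Dittmann and Fehm \cite{ADF23}, and unconditionally for at most four quantifiers by \cite{AF26}. We borrow from \cite{ADF23} both the way in which (R4) is applied and the following fact.

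\begin{fact}[{\cite[proof of Corollary 4.6]{ADF23}}]\label{fact:section}
Let $(L,w)$ be henselian and let $C$ be a subfield on which $w$ is trivial, with $Lw/C$ separable. Then some elementary extension $(L^*,w^*)$ has a section $L^*w^*\to L^*$ of the residue map that is the identity on $C$.
\end{fact}

Kuhlmann \cite{Ku01} showed that the obvious axioms for $K$ are incomplete. One consequence of our results is that, under (R4), whatever is missing at the $\forall\exists$ level is visible in the finite rings (Theorem \ref{thm:AE}).

We do not settle either of the two open problems. What we prove are reductions between them, and the reduction of the \emph{whole} theory of $K$ to $\Tmix$ needs both (R4) and model completeness.

\section{The transfer between $\F_q((t))$ and the $p$-adic fields}\label{sec:main}

We write $\cO$ and $\cM$ for a valuation ring and its maximal ideal. In a henselian field with uniformiser $t$, the formula
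\begin{equation}\label{eq:O}
\exists y\;\;y^2+y=tx^2
\end{equation}
defines $\cO$. Indeed, Hensel's Lemma gives a root if $x\in\cO$, and otherwise a root would satisfy $2v(y)=v(t)+2v(x)$, which is impossible. Since $x\notin\cO$ if and only if $x\neq0$ and $(tx)^{-1}\in\cO$, every $\Lt$-embedding between such fields respects the valuations.

Let $U(t)$ say that $t\neq0$ and that \eqref{eq:O} defines a valuation ring with maximal ideal generated by $t$. In every non-archimedean local field, $U$ defines the uniformisers. To see this, suppose $U(t)$ holds. The ring defined by \eqref{eq:O} is proper and contains some $\cM^j$. As $\cO$ is integral over the subring generated by $\cM^j$, this ring contains $\cO$, and hence equals it. All uniformisers of $K$ are conjugate, so $\Th(K,t)$ reduces to $\Th(K)$.

\subsection{Approximate solutions}

We often assume that the witnesses of an existential formula lie in a given valuation ring. This is achieved by writing them as fractions and clearing denominators.

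\begin{lemma}\label{lem:newton}
Let $A$ be a domain with fraction field $F$, and let $M/F$ be a separable extension. Let $\theta$ be a quantifier-free ring formula over $A$ that holds of $a\in M^n$. Then there are a tuple $f$ of polynomials over $A$ and a polynomial $g$ over $A$, with $f(a)=0$ and $g(a)\neq0$, having the following property. If $L$ is a henselian valued field with $A\subseteq\cO$, and $d\in\cM\setminus\{0\}$ and $a'\in\cO^n$ satisfy
\begin{equation}\label{eq:approx}
f(a')\equiv0\pmod{d^3},\qquad d\in g(a')\cO+d^3\cO,
\end{equation}
then $L\models\theta(a'')$ for some $a''\equiv a'\pmod{d^2}$.
\end{lemma}
\begin{proof}
The locus $V$ of $a$ over $F$ is smooth at its generic point. Let $c$ be its codimension. There are $f=(f_1,\dots,f_c)$, a $c\times c$ minor $J$ of the Jacobian matrix of $f$, and a polynomial $h$, such that $(Jh)(a)\neq0$ and $f$ generates the ideal of $V$ in $F[X][1/h]$. Multiply $h$ by those polynomials occurring in $\theta$ that do not vanish at $a$. Then $\theta$ holds of every zero of $f$ at which $h\neq0$. Clear denominators and put $g:=Jh$.

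By \eqref{eq:approx}, $g(a')$ divides $d$, and so $J(a')$ divides $d$. Thus $f(a')\equiv0$ modulo $J(a')^2d$. Newton's Lemma gives a zero $a''$ of $f$ congruent to $a'$ modulo $d^3/J(a')$, and in particular modulo $d^2$. Finally $g(a'')\equiv g(a')\not\equiv0\pmod{d^2}$.
\end{proof}

Note that \eqref{eq:approx} is a positive existential statement about the ring $\cO/d^3$.

\begin{lemma}\label{lem:residue}
Let $(L,w)$ be an equicharacteristic henselian valued field with $Lw$ large. If the characteristic is positive, assume \emph{(R4)}.
\begin{enumerate}
\item If $w$ is trivial on a subfield $C$ and $Lw/C$ is separable, then every existential sentence over $C$ that holds in $L$ holds in $Lw$.
\item Let $\theta$ be an existential ring formula without parameters, and let $\bar a$ be a tuple from $Lw$. If $\theta$ holds in $L$ of every lift of $\bar a$, then $Lw\models\theta(\bar a)$.
\end{enumerate}
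\end{lemma}
\begin{proof}
In (2), let $C$ be the prime field. Take a section $\zeta$ as in Fact \ref{fact:section}. The field $L^*w^*$ is large, so its image under $\zeta$ is existentially closed in $L^*$, by (R4) or by Kuhlmann's theorem. The hypothesis of (2) is first-order in $(L,w)$, so it gives $L^*\models\theta(\zeta(\bar a))$. In both cases the sentence in question holds in $L^*w^*$, and hence in its elementary substructure $Lw$.
\end{proof}

\subsection{The rings $\cO/p^m$ inside $R_e$}

The construction below is a truncated form of the classical embedding of a Cohen ring into a ring of Witt vectors. For the model theory of Cohen rings see \cite{AJ22}.

Fix $m\geq2$ and put $r:=p^{m-1}$. For an $\F_p$-algebra $R$ with a distinguished element $t$, we set
$$R':=R[Y]/(Y^r-t),\qquad D(R):=\sum_{i<r}[Y]^i\,W_m(R)\;\subseteq\;W_m(R').$$
Here $W_m$ denotes Witt vectors of length $m$, and $[\,\cdot\,]$ is the Teichm\"uller map. Since $[Y]^r=[t]$, the set $D(R)$ is a subring. For $z\in D(R)$ let $z_0\in R'$ be its zeroth component, and put $\rho(z):=z_0^r\in R$.

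\begin{definition}\label{def:adm}
An element $z\in D(R)$ is \emph{admissible} if
\begin{enumerate}
\item $z_0^r=0$, and $z_0=Yu$ for some $u\in R'$ with $u^r\neq0$; and
\item $p\in zD(R)+[Y]D(R)$.
\end{enumerate}
\end{definition}

Elements of $W_m(R')$ are tuples from $R$, and the ring operations are polynomial. So membership of $D(R)$, congruence modulo $zD(R)$ and admissibility are expressed in $(R,t)$ by existential formulas that depend only on $p$ and $m$.

If $R=R_e$, then $R'=k[Y]/(Y^{re})$ and $R$ is the set of $r$-th powers in $R'$. Condition (1) then says that $z_0$ has order exactly $e$ in $Y$.

For a ring $\cO$, recall the ghost map
$$\mathrm{gh}:W_m(\cO/p)\to\cO/p^m,\qquad(a_j)_{j<m}\mapsto\sum_jp^j\,\tilde a_j^{\,p^{m-1-j}},$$
which does not depend on the lifts $\tilde a_j$.

\begin{proposition}\label{prp:witt}
Let $R=R_e$ and $D=D(R)$.
\begin{enumerate}
\item If $z$ is admissible, then $(D/zD,[Y])\cong(\cO_L/p^m,\pi)$ for some $(L,\pi)\in\cP_q$ of ramification index $e$. Moreover $\rho$ induces an isomorphism $D/(z,p)\to R$ that sends $[Y]$ to $t$.
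\item Let $(L,\pi)\in\cP_q$ have ramification index $e$, and identify $(\cO_L/p,\pi)$ with $(R,t)$. Then
$$\gamma:\sum_{i<r}[Y]^ia_i\;\longmapsto\;\sum_{i<r}\pi^i\,\mathrm{gh}(a_i)$$
is a well-defined surjective homomorphism $D\to\cO_L/p^m$, which reduces to $\rho$ modulo $p$. Its kernel contains an admissible element, and is generated by any admissible element that it contains.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $W:=W(k)$ and $C:=W[[X]]$. Since $[Y]$ is nilpotent, there is a $W$-algebra homomorphism $\iota:C\to W_m(R')$ with $X\mapsto[Y]$. The zeroth component of $\iota(c)$ is the reduction of $c$ modulo $(p,X^{re})$. We write $V$ for the Verschiebung, so that $p^j[b]=V^j[b^{p^j}]$.

\emph{The image of $\iota$ is $D$.} We have $C=\sum_{i<r}X^iW[[X^r]]$ and $\iota(W[[X^r]])\subseteq W_m(R)$, so the image lies in $D$. For the converse it is enough to reach $V^j[a]$ for $a\in R$ and $j<m$. Write $a=b^r$ and lift $b\in R'$ to $\tilde b\in C$. Then $\iota(\tilde b)\equiv[b]$ modulo the image of $V$. Hence their $p^{m-1-j}$-th powers are congruent modulo the image of $V^{m-j}$, which is killed by $p^j$. Therefore
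\begin{equation}\label{eq:V}
\iota\bigl(p^j\,\tilde b^{\,p^{m-1-j}}\bigr)=p^j\bigl[b^{p^{m-1-j}}\bigr]=V^j[a].
\end{equation}

\emph{The kernel of $\iota$ is the ideal $I$ generated by $p^m$ and the $p^jX^{re/p^j}$ for $j<m$.} These generators are killed by $\iota$. Let $\iota(c)=0$, and suppose inductively that $c\equiv p^jc_j\pmod I$ with $j<m$. The $j$-th component of $\iota(p^jc_j)=0$ is the $p^j$-th power of the reduction of $c_j$. So $c_j\in(X^{re/p^j},p)$, and $c\in I+p^{j+1}C$. After $m$ steps we obtain $c\in I$.

\emph{An element $\iota(c)$ is admissible if and only if $c$ is a unit times an Eisenstein polynomial of degree $e$.} Condition (1) says that $c$ modulo $p$ has order $e$. Since $I\subseteq(X,p^m)$, condition (2) says that $p\in(c(0),p^m)$. Given (1) and $m\geq2$, this means that $c(0)$ is a uniformiser of $W$. The claim follows by Weierstrass preparation.

For such a $c$, the ring $C/cC$ is the valuation ring of a field in $\cP_q$ of ramification index $e$, with uniformiser $X$. In it, $p^jX^{re/p^j}$ has value $(j+p^{m-1-j})v(p)\geq m\,v(p)$. Thus $I\subseteq(c,p^m)$, and
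$$D/\iota(c)D=C/(c,p^m).$$
Modulo $p$ this ring is $k[X]/(X^e)$, on which $\rho$ is the isomorphism $\sum\alpha_iX^i\mapsto\sum\alpha_i^rt^i$. This proves (1).

For (2), let $\varepsilon:C\to\cO_L$ be the continuous homomorphism that sends $X$ to $\pi$ and whose restriction to $W$ lifts $\alpha\mapsto\alpha^r$. It is surjective, and its kernel is generated by an Eisenstein polynomial $c$ of degree $e$. So it induces a surjection $D\to\cO_L/p^m$ with kernel $\iota(c)D$, which reduces to $\rho$ modulo $p$. In the notation of \eqref{eq:V}, $\varepsilon(\tilde b)$ is a lift of $a$. Hence the surjection agrees with $\mathrm{gh}$ on $W_m(R)$, and it is $\gamma$. If $z$ is any admissible element of the kernel, then $D/zD$ and $\cO_L/p^m$ both have $q^{em}$ elements, so $z$ generates the kernel.
\end{proof}

To treat both characteristics together, we call $(L,t,s)$ a \emph{standard triple} in either of the following cases:
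\begin{itemize}
\item $(L,t)\in\cP_q$ and $s=p$ (mixed type);
\item $(L,t)=(K,t)$ and $s\in\cM\setminus\{0\}$ (equal type).
\end{itemize}
For each type, the rings $(\cO/s,t)$ are exactly the $(R_e,t)$, up to isomorphism.

\begin{corollary}\label{cor:eta}
Fix a type, an integer $m\geq2$, and a finite system $\Phi(t,s,x,y)$ of polynomial equations over $\Z$. There is an existential $\Lt$-formula $\eta(x)$ such that the following are equivalent, for every $e$ and every tuple $b$ from $R_e$.
\begin{enumerate}
\item $R_e\models\eta(b)$.
\item There are a standard triple $(L,t,s)$ of the given type, an isomorphism $(\cO/s,t)\cong(R_e,t)$, and a solution $(x,y)$ of $\Phi$ in $\cO/s^m$ such that $x$ reduces to $b$.
\end{enumerate}
\end{corollary}
\begin{proof}
In mixed type, let $\eta(b)$ say that there are an admissible $z$ and tuples $x,y$ from $D$ such that $\rho(x)=b$ and $\Phi([Y],p,x,y)$ holds modulo $z$. Now apply Proposition \ref{prp:witt}.

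In equal type, note that $r\geq m$. The map $\sum\alpha_iY^i\mapsto\sum\alpha_i^rt^i$ identifies $R'$ with $k[[t]]/(t^{re})$, and reduction modulo $t^e$ becomes the map $u\mapsto u^r$. Let $\eta(b)$ say that there are $\sigma\in R'$ satisfying condition (1) of Definition \ref{def:adm} in place of $z_0$, and tuples $x,y$ from $R'$, such that $x^r=b$ and $\Phi(Y,\sigma,x,y)$ holds modulo $\sigma^m$.
\end{proof}

\subsection{Translating sentences}

Let $H$ be the theory of henselian valued fields of mixed characteristic $(0,p)$ whose value group is a $\Z$-group. The next lemma is in substance due to Basarab \cite{Ba91}.

\begin{lemma}\label{lem:basarab}
From a ring sentence $\varphi$ one can compute $m\geq2$ and a ring sentence $\psi$ such that a model of $H$ satisfies $\varphi$ if and only if its ring $\cO/p^m$ satisfies $\psi$.
\end{lemma}
\begin{proof}
Let $L_1,L_2\models H$ be such that $\cO_1/p^m\equiv\cO_2/p^m$ for all $m$. The two projective systems $(\cO_i/p^m)_m$ are elementarily equivalent, because any finite part of such a system is interpretable without parameters in its largest ring. By the Keisler--Shelah Theorem we may pass to $\aleph_1$-saturated ultrapowers in which the systems are isomorphic.

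Let $w_i$ be the coarsening with valuation ring $\cO_i[1/p]$. By saturation its residue field, which has characteristic $0$, is the fraction field of $\varprojlim\cO_i/p^m$. Its value group is non-trivial, again by saturation. That group is divisible, being the quotient of a $\Z$-group by a non-zero convex subgroup. So $L_1\equiv L_2$ by Fact \ref{fact:AKE}.

Modulo $H$, the sentences `$\cO/p^m\models\psi$' are closed under Boolean combinations. By compactness, $\varphi$ is equivalent to one of them. Since $H$ is recursive, we find it by searching through proofs.
\end{proof}

\begin{proposition}\label{prp:flat}
There is a computable map $\varphi\mapsto\varphi^\flat$ on $\Lt$-sentences, depending only on $p$, such that for all $e$ we have $R_e\models\varphi^\flat$ if and only if $\varphi$ holds in every member of $\cP_q$ of ramification index $e$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:basarab} to the ring sentence $\forall t\,(U(t)\to\varphi)$, obtaining $m$ and $\psi$. Let $\varphi^\flat$ say that $D/zD\models\psi$ for every admissible $z$. By Proposition \ref{prp:witt}, the rings $D/zD$ are precisely the rings $\cO_L/p^m$ of the fields in question.
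\end{proof}

\begin{lemma}\label{lem:positive}
The theory $\Tfin$ is many-one equivalent to the positive $\Lt$-theory of $k[[t]]$.
\end{lemma}
\begin{proof}
For a positive formula $\varphi(x)$, let $S_n(\varphi)$ be the set of tuples from $k[[t]]$ whose reduction satisfies $\varphi$ in $R_n$. These sets are compact. They decrease with $n$, because surjective homomorphisms preserve positive formulas. By induction on $\varphi$, their intersection is the set that $\varphi$ defines in $k[[t]]$: the step for $\vee$ uses that the sets decrease, and the step for $\exists$ uses compactness. So a positive sentence holds in $k[[t]]$ if and only if it lies in $\Tfin$.

Now let $\varphi$ be any sentence, written with negations only on equations. Replace each $f=0$ by $s\mid f$ and each $f\neq0$ by $tf\mid s$, to obtain a positive formula $\tilde\varphi(s)$. If $v(s)=n\geq1$, then $k[[t]]\models\tilde\varphi(s)$ if and only if $R_n\models\varphi$. Hence $\varphi\in\Tfin$ if and only if $k[[t]]\models\forall s\,(s=0\vee\tilde\varphi(ts))$.
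\end{proof}

\subsection{From the fields to the finite rings}

\begin{proposition}\label{prp:down}
Suppose either that $\Tmix$ is model complete, or that \emph{(R4)} holds and $\Th(K,t)$ is model complete. Then $\Tfin$ is model complete.
\end{proposition}
\begin{proof}
We use standard triples of the corresponding type. Let $\psi(x)$ be an $\Lt$-formula. By hypothesis there is an existential ring formula $\theta$ such that, in each field concerned,
\begin{equation}\label{eq:theta}
\theta(t',s',x')\iff(\cO/s',t')\models\psi(x')
\end{equation}
for all $s'\in\cM\setminus\{0\}$, all tuples $x'$ from $\cO$, and \emph{all} uniformisers $t'$. For $\cP_q$ the last point is part of the definition, and for $K$ it holds because the uniformisers are conjugate.

Let $R\models\Tfin$ and let $b$ be a tuple from $R$ satisfying $\psi$. By compactness, it is enough to find an existential $\eta$, true of $b$, such that $\Tfin\vdash\eta\to\psi$.

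The ring $R$ embeds elementarily into an ultraproduct of rings $R_e$. So $R\preceq\cO/s$ for an ultraproduct $(L,t,s)$ of standard triples. Lift $b$ to a tuple $x$ from $\cO$, and let $w$ be the coarsening with valuation ring $\cO[1/s]$. It is henselian and equicharacteristic. Its residue field $Lw$ carries a non-trivial henselian valuation, with ring $\bar\cO:=\cO/\bigcap_ns^n\cO$, and so is large.

Every lift of the residue $(\bar t,\bar s,\bar x)$ is congruent to $(t,s,x)$ modulo all powers of $s$. By \eqref{eq:theta}, every such lift satisfies $\theta$. Lemma \ref{lem:residue}(2) now gives $Lw\models\theta(\bar t,\bar s,\bar x)$.

Write $\theta=\exists y\,\theta_0$ with $\theta_0$ quantifier-free and a witness $\bar y$ in $\bar\cO$. Apply Lemma \ref{lem:newton} to $\theta_0$ and $a=(\bar t,\bar s,\bar x,\bar y)$, with $A$ the prime ring. Since $g(a)\neq0$, it divides $\bar s^N$ for some $N\geq1$. Let $\eta$ be the formula of Corollary \ref{cor:eta} for $m=3N$ and the system
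$$f(t,s,x,y)=0,\qquad g(t,s,x,y)\,u=s^N,$$
in which $u$ is one further unknown. This system has a solution in $\cO/s^{3N}$ lying over $b$. By \L o\'s's Theorem, $\eta(b)$ holds in $\cO/s$, and hence in $R$.

Finally suppose that $R_e\models\eta(b')$. Corollary \ref{cor:eta} gives a standard triple and a tuple $(t,s,x',y')$ that satisfies \eqref{eq:approx} with $d=s^N$, where $x'$ reduces to $b'$. By Lemma \ref{lem:newton}, $\theta(t'',s'',x'')$ holds for some $(t'',s'',x'')\equiv(t,s,x')\pmod{s^2}$. Then $t''$ is a uniformiser and $s''\cO=s\cO$, while $t''$ and $x''$ have the same reductions modulo $s$ as $t$ and $x'$. So $R_e\models\psi(b')$ by \eqref{eq:theta}.
\end{proof}

\subsection{From the finite rings to the fields}

\begin{proposition}\label{prp:upmix}
Let $E\subseteq L$ be models of $\Tmix$ with $(\cO_E/p,t)\preceq(\cO_L/p,t)$. Then $E$ is existentially closed in $L$.
\end{proposition}
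\begin{proof}
Passing to an ultrapower of the pair, we may assume that $E$ is $\aleph_1$-saturated.

Fix $m\geq2$. Proposition \ref{prp:witt}(2) is a first-order statement, so it holds for $E$ and for $L$. Choose an admissible $z\in D(\cO_E/p)$ in the kernel of $\gamma$. It remains admissible in $D(\cO_L/p)$, and it remains in the kernel because $\gamma$ commutes with the inclusion. So the map $\cO_E/p^m\to\cO_L/p^m$ is identified with
$$D(\cO_E/p)/(z)\longrightarrow D(\cO_L/p)/(z).$$
The two rings come from the same interpretation with the same parameter, so this map is elementary.

Let $w$ be the coarsening with valuation ring $\cO[1/p]$, on both fields. We claim that $Ew$ is existentially closed in $Lw$. Take a quantifier-free formula over the valuation ring $A$ of $Ew$, with a solution $a$ in the valuation ring of $Lw$. The characteristic is $0$, so Lemma \ref{lem:newton} applies, and $g(a)$ divides some $d=p^N$ with $N\geq1$. Then \eqref{eq:approx} is solvable in $\cO_L/p^{3N}$, and hence in $\cO_E/p^{3N}=A/p^{3N}$. As $A$ is henselian, the formula has a solution in $Ew$. This proves the claim.

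As in Lemma \ref{lem:basarab}, the group $wE$ is non-trivial and divisible, so it is existentially closed in $wL$. We conclude by Fact \ref{fact:AKE}.
\end{proof}

\begin{definition}
Let $T$ be the $\Lt$-theory of fields $L$ of characteristic $p$ such that
\begin{enumerate}
\item \eqref{eq:O} defines a henselian valuation ring $\cO$ with uniformiser $t$,
\item $1,t,\dots,t^{p-1}$ is a basis of $L$ over $L^p$, and
\item $(\cO/s,t)\models\Tfin$ for every $s\in\cM\setminus\{0\}$.
\end{enumerate}
\end{definition}

Both $K$ and the henselisation $k(t)^h$ are models of $T$. In any model we have $\cO/t^n\cong R_n$, since $R_n$ is the only model of $\Tfin$ in which $t^{n-1}\neq0=t^n$. In particular the residue field is $k$, so $k(t)^h$ embeds into every model.

\begin{proposition}\label{prp:upeq}
Assume \emph{(R4)}. Let $E\subseteq L$ be models of $T$ such that $\cO_E/s$ is existentially closed in $\cO_L/s$ for every $s\in\cM_E\setminus\{0\}$. Then $E$ is existentially closed in $L$.
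\end{proposition}
\begin{proof}
Let $\Delta$ be the convex hull of $vE$ in $vL$, and let $w$ be the coarsening with value group $vL/\Delta$. Then $w$ is trivial on $E$. The field $Lw$ carries a henselian valuation with value group $\Delta$ and uniformiser $t$. So $Lw$ is large, and $t$ is not a $p$-th power in it. As $t$ is a $p$-basis of $E$, the extension $Lw/E$ is separable.

Take a quantifier-free formula over $\cO_E$ that has a solution in $L$. By Lemma \ref{lem:residue}(1) it has a solution $a$ in $Lw$, and we may assume that $a$ is integral. Apply Lemma \ref{lem:newton} with $A=\cO_E$. The value of $g(a)$ lies in $\Delta$, so $g(a)$ divides some $d\in\cM_E\setminus\{0\}$. The valuation ring of $Lw$ modulo $d^3$ is $\cO_L/d^3$. Hence \eqref{eq:approx} is solvable in $\cO_L/d^3$, and so in $\cO_E/d^3$. Lemma \ref{lem:newton} gives a solution in $E$.
\end{proof}

\subsection{Proofs of the theorems}

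\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prp:flat} reduces $\Tmix$ to $\Tfin$. The rings $\cO_L/p$ run through all the $R_e$, which gives the opposite reduction. Lemma \ref{lem:positive} supplies the equivalence with the positive theory. That theory reduces to $\Th(K,t)$ by \eqref{eq:O}, and so to $\Th(K)$.

If $\Tmix$ is model complete, then so is $\Tfin$, by Proposition \ref{prp:down}. Suppose that $\Tfin$ is model complete. For models $E\subseteq L$ of $\Tmix$, the rings $\cO_E/p\subseteq\cO_L/p$ are models of $\Tfin$, so Proposition \ref{prp:upmix} applies. By Robinson's Test, $\Tmix$ is model complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\Th(K,t)$ is model complete, then so is $\Tmix$, by Proposition \ref{prp:down} and Theorem \ref{thm:A}.

Suppose that $\Tmix$ is model complete, and hence that $\Tfin$ is. Then the hypothesis of Proposition \ref{prp:upeq} holds for every extension of models of $T$, so $T$ is model complete by Robinson's Test. Since its model $k(t)^h$ embeds into every other, $T$ is complete. Thus $T$ axiomatises $\Th(K,t)$, which is therefore model complete. The axioms of $T$ are computable from $\Tfin$, so $\Th(K,t)$ is Turing reducible to $\Tfin$, and hence to $\Tmix$. The opposite reduction is part of Theorem \ref{thm:A}.
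\end{proof}

\section{Extensions of the result}

\subsection{The $\forall\exists$-theory of $\F_q((t))$}

For one alternation of quantifiers, model completeness is not needed.

\begin{theorem}\label{thm:AE}
Assume \emph{(R4)}. All models of $T$ satisfy the same $\forall\exists$-sentences of $\Lt$. Consequently the $\forall\exists$-theory of $(K,t)$ is Turing reducible to $\Tmix$.
\end{theorem}
\begin{proof}
Let $E,L\models T$, with $E$ countable and $L$ $\aleph_1$-saturated. We shall find an $\Lt$-embedding $E\to L$ that induces an elementary embedding on each quotient $\cO_E/s$. By Proposition \ref{prp:upeq} its image is existentially closed, so every $\exists\forall$-sentence true in $E$ is true in $L$. The first assertion then follows by L\"owenheim--Skolem and symmetry. The second follows because $T$ proves or refutes each $\forall\exists$-sentence.

By saturation it is enough to satisfy finitely many requirements. So take a tuple $a$ from $\cO_E$, a quantifier-free $\Lt$-formula $\theta$ true of $a$, and finitely many true statements $\cO_E/s_i\models\psi_i(a)$, where each $s_i\in\cM_E\setminus\{0\}$ is a coordinate of $a$. Since $t\notin E^p$, the extension $E/\F_p(t)$ is separable. Let $f,g$ be given by Lemma \ref{lem:newton} with $A=\F_p[t]$. Choose $d\in\cM_E\setminus\{0\}$ divisible by $g(a)$ and by all the $s_i$.

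The ring $\cO_E/td^3$ satisfies the sentence which asserts that there are $a'$ and $d'$ with
$$t\mid d',\qquad d'^3\neq0,\qquad f(a')=0,\qquad g(a')\mid d',\qquad t\mid s_i'\mid d',$$
such that $\psi_i(a')$ holds modulo $s_i'$ for each $i$. Here $s_i'$ is the coordinate of $a'$ that corresponds to $s_i$. This ring is a model of $\Tfin$, so the sentence holds in some $R_n\cong\cO_L/t^n$.

Lift the witnesses to $\cO_L$. Then $d'^3$ divides $t^n$, so \eqref{eq:approx} holds with $d'$ in place of $d$. Lemma \ref{lem:newton} gives $a''\equiv a'\pmod{d'^2}$ satisfying $\theta$. Since $s_i'$ divides $d'$, we have $s_i''\cO_L=s_i'\cO_L$ and $a''\equiv a'\pmod{s_i'}$. Hence $\cO_L/s_i''\models\psi_i(a'')$ for each $i$.
\end{proof}

\subsection{Varying the residue field}

\begin{theorem}
Let $Q$ be any set of powers of $p$. The common theory of the finite extensions of $\Q_p$ with residue cardinality in $Q$ is many-one equivalent to the common positive $\Lt$-theory of the rings $\F_q[[t]]$, for $q\in Q$.
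\end{theorem}
\begin{proof}
The formula $U$ and the translations in Proposition \ref{prp:flat} and Lemma \ref{lem:positive} do not depend on $q$. Neither does the interpretation of $R_e$ as $\cO/p$.
\end{proof}

Taking all powers of $p$ restates the question of Derakhshan and Macintyre entirely in characteristic $p$.

\subsection{Consequences for decision problems}

The last two statements are unconditional.

\begin{corollary}
Suppose that the field $\F_q((t))$ is decidable. Then one can decide whether a ring sentence holds in all finite extensions of $\Q_p$ with residue field $\F_q$, and also whether it holds in all but finitely many of them.
\end{corollary}
\begin{proof}
The first claim is contained in Theorem \ref{thm:A}. There are only finitely many such fields of each ramification index. So, by Proposition \ref{prp:flat}, a sentence $\varphi$ holds in all but finitely many of them if and only if $\cO/s\models\varphi^\flat$ for all non-zero $s\in K$ of sufficiently large value. This is expressed by a sentence about $(K,t)$.
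\end{proof}

\begin{corollary}
If $\Tmix$ is decidable, then one can decide whether a polynomial map $k[[t]]^a\to k[[t]]^b$ with coefficients in $\F_p[t]$ is surjective.
\end{corollary}
\begin{proof}
Surjectivity is expressed by a positive sentence, so Theorem \ref{thm:A} applies.
\end{proof}

\end{document}
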